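\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,8.4in}, top=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Hitting the copies of a given graph with few vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a fixed $k$-vertex graph $H$, the problem of finding a smallest set of vertices that meets all $H$-copies in a given graph has a trivial $k$-approximation algorithm. Br\"ustle, Elbaz, Hatami, Kocer and Ma asked for which $H$ the ratio $k$ can be improved, and conjectured that this happens precisely when $H$ is not $2$-connected. It is proved, without any complexity assumption, that the conjecture is false.

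Their question is then answered completely under the unique games conjecture and ${\rm P}\ne{\rm NP}$. For every connected graph or directed graph $H$ we define a parameter $g(H)\le k$ by a finite linear program. It is proved that if $g(H)<k$, then a ratio smaller than $k$ is attainable in deterministic polynomial time, and that under these assumptions no ratio smaller than $g(H)$ is attainable. In particular, the ratio $k$ is optimal whenever no block of $H$ embeds in another block. For an $n$-cycle, $n\ge4$, with triangles attached at a nonempty set $S\subseteq\Z_n$, it is optimal if and only if $S$ tiles $\Z_n$.
\end{abstract}

\section{Introduction}

Let $H$ be a fixed graph with $k\ge2$ vertices. An {\em $H$-hitting set} of a graph $G$ is a set of vertices that meets every (not necessarily induced) copy of $H$ in $G$. Let $\tau_H(G)$ be the minimum size of an $H$-hitting set, or its minimum weight if the vertices of $G$ have non-negative weights. The graphs $H$ and $G$ may also both be directed, in which case connectivity refers to the underlying undirected graph. The vertex sets of the $H$-copies form a $k$-uniform hypergraph, so an $H$-hitting set of weight at most $k\tau_H(G)$ can be found in polynomial time. We study when this can be improved.

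\begin{definition}[Approximate-easy graphs \cite{BEHKM}]
The $H$-hitting set problem asks for a minimum $H$-hitting set of a given graph. The graph $H$ is approximate-easy if this problem has a polynomial time $(k-\eps)$-approximation algorithm for some $\eps>0$.
\end{definition}

The case $H=K_2$ is the vertex cover problem. Khot and Regev \cite{KR} proved that under the unique games conjecture (UGC) of Khot \cite{khot}, the ratio $k$ is optimal for vertex cover in $k$-uniform hypergraphs. Guruswami and Lee \cite{GL} transferred hardness from hypergraphs to every $2$-connected $H$. Their method shows that no $2$-connected graph is approximate-easy, assuming UGC and ${\rm NP}\not\subseteq{\rm BPP}$; see \cite{BEHKM} for a proof, and see Karthik and Minzer \cite{KM} for a recent approach to the case $k\ge4$ through multilayered PCPs. In the other direction, stars \cite{GL} and paths \cite{lee-paths} admit the ratio $O(\log k)$.

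Br\"ustle, Elbaz, Hatami, Kocer and Ma \cite{BEHKM} asked for a classification of the approximate-easy graphs. They obtained the ratio $k-\frac12$ whenever $H$ has a cut vertex at which one branch is a rooted subgraph of another branch. This includes all trees with at least three vertices, and it led them to the following.

\begin{conjecture}[\cite{BEHKM}]\label{conj:main}
An undirected graph is approximate-easy if and only if it is not $2$-connected.
\end{conjecture}

\noindent As the smallest undecided case they named a triangle and a $4$-cycle that share one vertex.

In this paper we disprove the conjecture and give the classification. We begin with two statements about specific undirected graphs, as these need no further definitions. Let $H_0$ be the $25$-vertex graph obtained from $K_{2,3}$ by attaching a $5$-cycle at each of its five vertices.

\begin{theorem}\label{t:false}
If $H_0$ is approximate-easy, then vertex cover in $5$-uniform hypergraphs has a polynomial time approximation algorithm with ratio smaller than $5$, and so $C_5$ is approximate-easy. As $C_5$ is $2$-connected and $H_0$ is not, Conjecture \ref{conj:main} is false.
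\end{theorem}

\noindent The reduction is deterministic, so the conclusion holds whether or not randomized algorithms are allowed.

For $n\ge4$ and a nonempty $S\subseteq\Z_n$, let $H(n,S)$ be obtained from the cycle on $\Z_n$ by attaching a triangle at each vertex of $S$. We say that $S$ {\em tiles} $\Z_n$ if $\Z_n$ is a disjoint union of translates of $S$. Recall that a {\em block} of a connected graph is a maximal $2$-connected subgraph or a bridge.

\begin{theorem}\label{t:examples}
Assume UGC and ${\rm P}\ne{\rm NP}$.
\begin{itemize}
\item[(i)] A connected graph in which no block embeds in another block is not approximate-easy.
\item[(ii)] $H(n,S)$ is approximate-easy if and only if $S$ does not tile $\Z_n$.
\end{itemize}
\end{theorem}

\noindent Either part shows that the ratio $6$ is optimal for the undecided graph $H(4,\{0\})$ of \cite{BEHKM}. Part (ii) also shows that the answer is not determined by the blocks of $H$ and the tree that they form.

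The general classification is stated in terms of a graph parameter. Let $H$ be connected. A {\em pointer} is a function $\sigma$ that assigns to each $v\in V(H)$ a block $\sigma(v)$ containing $v$. The set $\Sigma$ of {\em labels} consists of all pointers and one more symbol, the {\em star} $*$. Informally, labels are placed on the vertices of a host graph. A starred vertex is deleted. A vertex labeled $\sigma$ promises that whenever it plays the role of $v$ in an $H$-copy, a deleted vertex lies in the direction of $\sigma(v)$.

A {\em labeling} of a block $B$ is a tuple $a=(a_v)_{v\in V(B)}$ of labels. A vertex $v\in V(B)$ is an {\em exit} of $a$ if $a_v=*$, or if $a_v$ is a pointer with $a_v(v)\ne B$. The labeling $a$ is {\em valid} if for every block $B'$ (possibly $B'=B$) and every embedding $\varphi$ of $B'$ in $B$, the labeling $(a_{\varphi(v)})_{v\in V(B')}$ of $B'$ has an exit. A probability distribution $\mu$ on $\Sigma$ is {\em feasible} if for every block $B$ there is a distribution $\nu_B$ on the valid labelings of $B$ under which each coordinate has distribution $\mu$. Let
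\begin{equation}\label{e:g}
g(H)=\frac{1}{\min\{\mu(*)\,:\,\mu \text{ is feasible}\}}\;.
\end{equation}
The distribution concentrated on $*$ is feasible, and the minimum is the value of a finite linear program with integer coefficients. Thus $g(H)$ is a rational number that can be computed from $H$. We will see that $g(H)\le k$. The following is our main result.

\begin{theorem}\label{t:main}
Let $H$ be a connected graph or directed graph with $k\ge2$ vertices.
\begin{itemize}
\item[(i)] If $g(H)<k$, then the $H$-hitting set problem has a deterministic polynomial time approximation algorithm with ratio smaller than $k$, also in the weighted setting.
\item[(ii)] Assuming UGC, for every $\eps>0$ it is NP-hard to approximate $\tau_H(G)$ within $g(H)-\eps$, already in the unweighted setting.
\end{itemize}
\end{theorem}

\noindent Disconnected graphs are handled by a simple argument (Proposition \ref{p:disconnected}), so the classification is complete.

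\begin{corollary}\label{coro:dichotomy}
Assume UGC and ${\rm P}\ne{\rm NP}$. A graph or directed graph $H$ with $k\ge2$ vertices is approximate-easy if and only if it is disconnected or $g(H)<k$.
\end{corollary}

Even for approximate-easy graphs, the possible gain may be small. For odd $n\ge5$, the graph $H(n,\{0,1\})$ is approximate-easy but has $g\ge k-4/(n+1)$ (Proposition \ref{p:tiling}). So, under the same assumptions, no absolute constant can play the role of the $\frac12$ in the ratio $k-\frac12$ of \cite{BEHKM}. Also, the logarithmic ratios for stars and paths do not extend to all trees.

\begin{proposition}\label{p:trees}
For every $k\ge15$ there is a $k$-vertex tree $T$ such that for every $\eps>0$ it is NP-hard to approximate $\tau_T(G)$ within $\lfloor k/5\rfloor-1-\eps$.
\end{proposition}

Our starting point is the rounding method used by Yuster \cite{yuster} for covering $H$-copies by arcs, which has its origins in \cite{AHK,krivelevich}. One removes the elements of large fractional value, bounds the weight of the remaining support by complementary slackness, and then uses a vertex partition to spare a constant fraction of that support. In \cite{yuster} a uniformly random partition does the sparing. When vertices are deleted, the parts have to be $H$-free, and the difficulty is to find them. The authors of \cite{BEHKM}, who use the version of the method in \cite{AHK}, find them by coloring a graph of bounded degeneracy. We keep that step (Lemma \ref{l:rich}) and partition the vertices that it does not handle by label distributions, which we read from a Sherali--Adams relaxation \cite{SA}. The same rounding method proves Theorem \ref{t:false}, where the spared set is supplied by the hypothetical algorithm for $H_0$.

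Splitting a pattern at its cut vertices by means of vertex labels is an idea of Feder and Vardi \cite{FV}. Our hardness proof plants blocks on clouds of vertices as in \cite{GL}, derandomized in the manner of Kun \cite{kun}. It turns a solution of a linear program into a long code test with a deletion symbol, in the spirit of \cite{BK,KMTV,lee-cuts}, and analyzes the test by the junta method of \cite{DS,KR}.

Section \ref{sec:prelim} contains notation and the results that we quote. Section \ref{sec:g} studies $g(H)$ for the graphs in Theorem \ref{t:examples}. The algorithms are in Section \ref{sec:upper}. Section \ref{sec:lower} proves Theorem \ref{t:false}, Theorem \ref{t:main}(ii) and Proposition \ref{p:trees}.

\section{Preliminaries}\label{sec:prelim}

An {\em embedding} of $K$ in $G$ is an injection $V(K)\to V(G)$ that maps edges to edges (arcs to arcs). A set $Y\subseteq V(G)$ is {\em $K$-free} if $K$ has no embedding in $G[Y]$. The blocks of a directed graph are the subgraphs induced by the vertex sets of the blocks of its underlying simple graph.

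Suppose that $H$ is connected and has $m$ blocks. The incidence graph of vertices and blocks is a tree, so
\begin{equation}\label{e:blocks}
\sum_B|V(B)|=k+m-1\qquad\text{and}\qquad m\le k-1\;.
\end{equation}
For $v\in V(B)$, let $C(v,B)$ be the vertex set of the component of $H-v$ that contains $B-v$, and let $D(v,B)=V(H)\setminus C(v,B)$. For fixed $v$, the sets $C(v,B)$ partition $V(H)\setminus\{v\}$. For fixed $B$, the sets $D(v,B)$ partition $V(H)$, and each edge outside $B$ lies inside one of them. Every edge between $C(v,B)$ and $D(v,B)$ is incident with $v$.

Let $\cF$ be a hypergraph with non-negative vertex weights $w$. A {\em cover} is a set of vertices meeting all edges, and $\tau(\cF)$ is the minimum weight of a cover. A {\em fractional cover} is a function $c\ge0$ on the vertices whose sum on each edge is at least $1$, and $\tau^*(\cF)$ is the minimum of $\sum_u w(u)c(u)$ over all fractional covers. A {\em fractional packing} is a function $p\ge0$ on the edges with $\sum_{e\ni u}p(e)\le w(u)$ for all $u$. By duality, the maximum of $\sum_e p(e)$ equals $\tau^*(\cF)$.

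Let $K$ be $H$ or one of its blocks. A vertex $u$ is {\em $K$-rich in $G$} if for every $v\in V(K)$ and every $Z\subseteq V(G)\setminus\{u\}$ with $|Z|\le2k$, some embedding of $K$ in $G-Z$ maps $v$ to $u$. The next lemma is a variant of the coloring argument in \cite{BEHKM}.

\begin{lemma}\label{l:rich}
The vertices that are not $K$-rich in $G$ can be partitioned, in polynomial time, into at most $(4k+1)|V(K)|$ sets that are $K$-free.
\end{lemma}
\begin{proof}
For each such vertex $u$, find by exhaustive search a pair $v_u,Z_u$ showing that it is not $K$-rich. Form an auxiliary graph on $V(G)$ by joining each such $u$ to all of $Z_u$. This graph has an orientation with out-degrees at most $2k$, so it is $4k$-degenerate and the greedy algorithm colors it properly with $4k+1$ colors. Group the vertices that are not $K$-rich according to $v_u$ and their color. Suppose that $\psi$ embeds $K$ in a group on which $v_u=v$, and take $u=\psi(v)$. Then the image of $\psi$ contains a vertex of $Z_u$, whose color differs from that of $u$, a contradiction.
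\end{proof}

We quote three results, all of which are needed only in Section \ref{sec:lower}. A {\em unique game} consists of a bipartite multigraph with sides $U,W$ and a permutation $\pi_e$ of $[R]$ for each edge $e$. An assignment $\ell:U\cup W\to[R]$ {\em satisfies} $e=(u,w)$ if $\pi_e(\ell(u))=\ell(w)$. The following form of UGC is due to Khot and Regev \cite{KR}; see also \cite{BK}.

\begin{lemma}\label{l:ugc}
Assume UGC. For every $\zeta>0$ there is an $R$ such that it is NP-hard to distinguish between the following two cases, for unique games over $[R]$ in which all vertices of $W$ have the same positive degree.
\begin{itemize}
\item[{\rm Yes:}] For some $W'\subseteq W$ with $|W'|\ge(1-\zeta)|W|$, some assignment satisfies all edges incident with $W'$.
\item[{\rm No:}] No assignment satisfies more than a $\zeta$ fraction of the edges. \qed
\end{itemize}
\end{lemma}

Let $\rho$ be a distribution on a finite set $\Omega$ and let $F\subseteq\Omega^R$. The {\em influence} of coordinate $i$ is the probability, for $x$ drawn from $\rho^R$, that resampling $x(i)$ from $\rho$ changes whether $x\in F$. We need Friedgut's junta theorem \cite{friedgut} for product spaces; see \cite[Section 10.3]{odonnell}.

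\begin{lemma}\label{l:junta}
For all $\lambda,\gamma,L>0$ there is a $J$ for which the following holds for every $R$. If $\rho(a)\ge\lambda$ for all $a\in\Omega$ and the influences of $F\subseteq\Omega^R$ sum to at most $L$, then some $F'\subseteq\Omega^R$ that depends on at most $J$ coordinates has $\rho^R(F\triangle F')\le\gamma$. \qed
\end{lemma}

A hypergraph has {\em girth greater than $k$} if its vertex--edge incidence graph has no cycle of length at most $2k$. The following is the partite form of Kun's construction of expander relations with bounded degree and large girth \cite{kun}.

\begin{lemma}\label{l:kun}
For all $k\ge2$ and $\delta>0$ there are a constant $\Delta$ and a deterministic algorithm that, given $N_0$, constructs in time polynomial in $N_0$ a $k$-partite $k$-uniform hypergraph with the following properties. Its parts have a common size $N\ge N_0$, its maximum degree is at most $\Delta$, its girth is greater than $k$, and every set with at least $\delta N$ vertices in each part contains an edge. \qed
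\end{lemma}

\section{The parameter $g(H)$}\label{sec:g}

In this section $H$ is connected and has $m$ blocks. Note that replacing labels by stars never destroys an exit, so it preserves validity.

\begin{lemma}\label{l:count}
\begin{itemize}
\item[(i)] If $a\in\Sigma^{V(H)}$ has $s$ stars, then its restrictions to the blocks have $m-1+s$ exits in total. In particular, if every restriction has an exit, then $s\ge1$.
\item[(ii)] Every feasible $\mu$ has $\mu(*)\ge1/k$, so $g(H)\le k$. If $\mu(*)=1/k$, then for every $a$ in the support of $\nu_B$ and every embedding $\varphi$ of a block $B'$ in $B$, the labeling $(a_{\varphi(v)})_{v\in V(B')}$ has exactly one exit.
\end{itemize}
\end{lemma}
\begin{proof}
A vertex that lies in $d$ blocks is an exit in all of them if it is starred, and in $d-1$ of them otherwise. So (i) follows from \eqref{e:blocks}.

Consider a random labeling of a block $B$ in which each coordinate has distribution $\mu$. Its expected number of exits, which we denote by $e(B)$, depends only on $B$ and $\mu$. By (i), $\sum_Be(B)=m-1+k\mu(*)$. If $\mu$ is feasible, then $e(B)\ge1$ for all $B$, and so $\mu(*)\ge1/k$. In the case of equality, $e(B')=1$ for every block $B'$. For $a$ drawn from $\nu_B$, the labeling $(a_{\varphi(v)})_{v\in V(B')}$ then always has an exit and has one exit in expectation. Hence it always has exactly one.
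\end{proof}

\begin{proposition}\label{p:antichain}
If no block of $H$ embeds in another block, then $g(H)=k$.
\end{proposition}
\begin{proof}
For a block $B$, let $\sigma_B$ be the pointer that maps each $v$ to the first block on the path from $v$ to $B$ in the incidence tree of vertices and blocks. Let $\mu(*)=1/k$ and $\mu(\sigma_B)=(|V(B)|-1)/k$. This is a distribution by \eqref{e:blocks}.

Define $\nu_B$ as follows. With probability $|V(B)|/k$, star a uniformly random vertex of $B$ and label the others $\sigma_B$. For each block $B'\ne B$, with probability $(|V(B')|-1)/k$, label all vertices $\sigma_{B'}$. Each coordinate has distribution $\mu$. The only embeddings of blocks in $B$ are the automorphisms of $B$, and they preserve each of these kinds of labeling. A labeling of the first kind has a star. In the constant labeling $\sigma_{B'}$, the vertex of $B$ on the path from $B$ to $B'$ is an exit. So $\mu$ is feasible.
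\end{proof}

\begin{proposition}\label{p:tiling}
Let $H=H(n,S)$, so that $k=n+2|S|$. Then $g(H)=k$ if and only if $S$ tiles $\Z_n$. If $n$ is odd and $S=\{0,1\}$, then $k-4/(n+1)\le g(H)<k$.
\end{proposition}
\begin{proof}
The blocks are the $n$-cycle $Q$ and the triangles $T_s$ for $s\in S$. As $n\ge4$, neither kind embeds in the other. Let $\sigma_0$ be the pointer that maps every $s\in S$ to $Q$, and let $\sigma_1$ be the pointer that maps every $s\in S$ to $T_s$.

We first show that if $A+S=A-S=\Z_n$, then
\begin{equation}\label{e:cover}
g(H)\ge n+\frac{2n}{|A|}\;.
\end{equation}
Let $\beta$ be the reciprocal of the right-hand side. On a triangle, with probability $3\beta$ star a uniformly random vertex and label the other two $\sigma_1$, and otherwise label all three $\sigma_0$. These labelings are valid, since in the latter case the vertex in the role of the cut vertex is an exit. On $Q$, with probability $n\beta$ star a uniformly random vertex. With the remaining probability $2n\beta/|A|$, label a uniformly random translate of $A$ with $\sigma_1$. In both cases label the other vertices $\sigma_0$. An automorphism of $Q$ maps $S$ to a set of the form $t+S$ or $t-S$, and every translate of $A$ meets all these sets. So these labelings are valid too. Every coordinate of every block is $*$ with probability $\beta$ and $\sigma_1$ with probability $2\beta$. This proves \eqref{e:cover}.

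Suppose that the translates $a+S$, $a\in A$, partition $\Z_n$. Since $a-s=a'-s'$ implies $a+s'=a'+s$, the $n$ differences $a-s$ are distinct, and $A-S=\Z_n$. As $|A|=n/|S|$, inequality \eqref{e:cover} gives $g(H)=k$.

Conversely, let $\mu$ be feasible with $\mu(*)=1/k$. Fix a triangle $T$, a labeling $a$ in the support of $\nu_T$, and a vertex $z$ of $T$ with $a_z\ne*$. For $s\in S$, embed $T_s$ in $T$ so that $s$ is mapped to $z$. The number of exits of the resulting labeling is the number of stars in $a$, plus one if $a_z(s)=Q$. By Lemma \ref{l:count}(ii), $a_z(s)=T_s$ if and only if $a$ has a star. This condition does not involve $s$, so $a_z\in\{\sigma_0,\sigma_1\}$. Thus $\mu$ is supported on $\{*,\sigma_0,\sigma_1\}$.

As $n/k<1$, some labeling in the support of $\nu_Q$ has no star. Let $A$ be the set of vertices that it labels $\sigma_1$. Applying Lemma \ref{l:count}(ii) to the rotation by $t$, we get $|A\cap(t+S)|=1$ for every $t\in\Z_n$. So each element $-t$ has a unique representation $s-a$ with $s\in S$ and $a\in A$, which means that $S$ tiles $\Z_n$.

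Finally, if $n$ is odd, then $\{0,1\}$ does not tile $\Z_n$, and \eqref{e:cover} with $A=\{0,2,\ldots,n-1\}$ gives $g(H)\ge n+4n/(n+1)=k-4/(n+1)$.
\end{proof}

\noindent Theorem \ref{t:examples} follows from these two propositions and Theorem \ref{t:main}.

\section{Fractional covers and integral hitting sets}\label{sec:upper}

The first lemma is the form in which we use the method of \cite{AHK,krivelevich,yuster}.

\begin{lemma}\label{l:lp}
Let $b\ge2$ and let $\cF$ be a vertex-weighted $b$-uniform hypergraph. One can find in polynomial time disjoint vertex sets $X_0$ and $V'$ with $w(V')\le b\tau^*(\cF)$ and the following property. If $I\subseteq V'$ contains no edge, then $X_0\cup(V'\setminus I)$ is a cover of weight at most
$$
(b-1)\tau^*(\cF)+\frac{w(V')}{b}-w(I)\;.
$$
\end{lemma}
\begin{proof}
Start with $X_0=\emptyset$ and repeat the following. Discard the vertices that lie in no edge and compute an optimal fractional cover $c$. If some $u$ has $c(u)\ge1/(b-1)$, add it to $X_0$ and delete it together with its edges. Otherwise stop. Each such deletion lowers $\tau^*$ by at least $w(u)/(b-1)$, since the restriction of $c$ is still a fractional cover. So the final hypergraph $\cF'$, whose vertex set we call $V'$, satisfies
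$$
w(X_0)\le(b-1)\left(\tau^*(\cF)-\tau^*(\cF')\right)\;.
$$
All values of the final $c$ are smaller than $1/(b-1)$. Hence $c$ is positive on all $b$ vertices of each edge of $\cF'$, and therefore on all of $V'$. Let $p$ be an optimal fractional packing of $\cF'$. Complementary slackness gives
$$
w(V')=\sum_{u\in V'}\sum_{e\ni u}p(e)=b\tau^*(\cF')\le b\tau^*(\cF)\;.
$$
It follows that $w(X_0)+w(V')\le(b-1)\tau^*(\cF)+w(V')/b$. An edge that misses $X_0$ lies in $V'$, and so it meets $V'\setminus I$.
\end{proof}

We turn to Theorem \ref{t:main}(i). Let $H$ be connected with $g(H)<k$. There is a rational $\eta>0$ for which there are no distributions $\mu$ on $\Sigma$ and $\nu_B$ on $\Sigma^{V(B)}$, one for each block, that satisfy all of the following:
\begin{itemize}
\item[(a)] $\mu(*)\le1/k+\eta$;
\item[(b)] a labeling drawn from any $\nu_B$ is valid with probability at least $1-\eta$;
\item[(c)] the distribution of each coordinate of each $\nu_B$ differs from $\mu$ by at most $\eta$ on each label.
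\end{itemize}
Indeed, if such distributions existed for all $\eta>0$, then a limit point as $\eta\to0$ would give a feasible $\mu$ with $\mu(*)\le1/k$. Fix such an $\eta$ and let
$$
\eps=\frac{\eta}{k^2\,k!}\;,\qquad q=k(4k+1)+\left(\lfloor1/\eta\rfloor+1\right)^{|\Sigma|}\;.
$$

Given a weighted graph $G$, consider the following linear program, which has polynomial size. For each $S\subseteq V(G)$ with $|S|\le k^3$, its variables describe a distribution $P_S$ on the $H$-hitting sets of $G[S]$. Whenever $S'\subseteq S$ and $X$ has distribution $P_S$, we require that $X\cap S'$ has distribution $P_{S'}$. Let $x_u$ be the probability that $u\in X$, which is the same for all $S$ containing $u$. The objective is to minimize $\sum_uw(u)x_u$. Fix an optimal solution. Every $H$-hitting set of $G$ gives a solution, so $\sum_uw(u)x_u\le\tau_H(G)$. Also, $x$ sums to at least $1$ on every $H$-copy.

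Let $G_0$ be the subgraph induced by the vertices with $x_u<(1+\eps)/k$.

\begin{lemma}\label{l:partition}
The set $V(G_0)$ can be partitioned in polynomial time into at most $q$ sets that are $H$-free.
\end{lemma}
\begin{proof}
Call a vertex {\em rich} if it is $H$-rich in $G_0$. Lemma \ref{l:rich} partitions the other vertices of $G_0$ into at most $k(4k+1)$ sets that are $H$-free.

For each rich $u$ and each $v\in V(H)$, fix an embedding $\psi_{u,v}$ of $H$ in $G_0$ that maps $v$ to $u$. Let $S_u$ be the union of the images of these $k$ embeddings, so $|S_u|\le k^2-k+1$. For a set $X$ that meets all $H$-copies in $G[S_u]$, define a label $a^X_u$ as follows. If $u\in X$, let $a^X_u=*$. Otherwise, for each $v\in V(H)$ there is a block $B$ containing $v$ such that $X$ meets $\psi_{u,v}(C(v,B))$. Let $a^X_u(v)$ be the first such block in some fixed order. The label $a^X_u$ depends only on $X\cap S_u$. Let $\mu_u$ be its distribution when $X$ is drawn from $P_{S_u}$, and note that $\mu_u(*)=x_u$.

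\medskip\noindent
{\em Claim. Let $\varphi$ embed a block $B$ in $G_0$, with all images rich. Let $X$ be drawn from $P_S$, where $S$ is the union of the sets $S_{\varphi(v)}$ for $v\in V(B)$. Then the labeling $(a^X_{\varphi(v)})_{v\in V(B)}$ has an exit with probability at least $1-k\eps$.}

\medskip
For $v\in V(B)$, write $C_v=\psi_{\varphi(v),v}(C(v,B))$. We extend $\varphi$ to an embedding $\theta$ of $H$ in $G_0$ by treating the vertices $v\in V(B)$ in turn. Let $Z$ consist of $C_v$ and all images chosen so far (including those of $\varphi$), except for $\varphi(v)$. Then $|Z|\le2k$, so some embedding of $H$ in $G_0-Z$ maps $v$ to $\varphi(v)$. Let $\theta$ agree with it on $D(v,B)$.

By construction, $\theta(D(v,B))$ is disjoint from $C_v$. Therefore the map that agrees with $\theta$ on $D(v,B)$ and with $\psi_{\varphi(v),v}$ on $C(v,B)$ is also an embedding of $H$ in $G_0$. Denote its image by $K_v$.

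The set $S^+=S\cup\theta(V(H))$ has at most $k(k^2-k+1)+k\le k^3$ vertices. So we may draw $X$ from $P_{S^+}$, which does not change the distribution of the labeling. We always have $|X\cap K_v|\ge1$, and the expectation of $|X\cap K_v|$ is less than $1+\eps$. Hence, with probability at least $1-k\eps$, we have $|X\cap K_v|=1$ for all $v\in V(B)$. Suppose that this occurs. As $X$ meets $\theta(V(H))$, it meets $\theta(D(v,B))$ for some $v\in V(B)$. It then misses $C_v$. So $a^X_{\varphi(v)}$ is either a star or a pointer that does not map $v$ to $B$, and $v$ is an exit. This proves the claim.

\medskip
Group the rich vertices $u$ according to the vector $(\lfloor\mu_u(a)/\eta\rfloor)_{a\in\Sigma}$. It remains to show that each group is $H$-free. Suppose that $\psi$ embeds $H$ in one group. Let $\mu=\mu_u$ for some $u$ in that group. Draw $X$ from $P_S$, where $S$ is the union of the sets $S_{\psi(v)}$ for $v\in V(H)$, and let $\nu_B$ be the distribution of $(a^X_{\psi(v)})_{v\in V(B)}$. Condition (a) holds as $\mu(*)=x_u$, and (c) holds by the choice of the groups. There are at most $k\cdot k!$ embeddings $\varphi$ of blocks in a given block $B$. Applying the claim to each $\psi\circ\varphi$, we see that a labeling drawn from $\nu_B$ is invalid with probability at most $k\cdot k!\cdot k\eps=\eta$. So (b) holds as well, contradicting the choice of $\eta$.
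\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(i)]
Let $\cF$ be the hypergraph of the vertex sets of the $H$-copies in $G_0$. Apply Lemma \ref{l:lp} with $b=k$ to obtain $X_0$ and $V'$. Intersect $V'$ with each of the parts given by Lemma \ref{l:partition}, and let $I$ be the heaviest intersection. Then $I$ is $H$-free and $w(I)\ge w(V')/q$. As $q>k$, the set $X_0\cup(V'\setminus I)$ is an $H$-hitting set of $G_0$ with weight at most
$$
(k-1)\tau^*(\cF)+\left(\frac1k-\frac1q\right)w(V')\le\left(k-\frac kq\right)\tau^*(\cF)\le\left(k-\frac kq\right)\sum_{u\in V(G_0)}w(u)x_u\;.
$$
Add to it all vertices $u\notin V(G_0)$. Each of them has $w(u)\le\frac{k}{1+\eps}w(u)x_u$. The result is an $H$-hitting set of $G$ with weight at most
$$
\max\left\{k-\frac kq\,,\,\frac{k}{1+\eps}\right\}\tau_H(G)\;.
$$
The constants $q$ and $\eps$ depend only on $H$, and every step takes deterministic polynomial time.
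\end{proof}

\begin{proposition}\label{p:disconnected}
If $H$ is disconnected, then the weighted $H$-hitting set problem has a deterministic polynomial time $(k-1)$-approximation algorithm.
\end{proposition}
\begin{proof}
For each component $K$ of $H$ and each $Y\subseteq V(G)$ with $|Y|<k$, form a hypergraph on $V(G)\setminus Y$. Its edges are the vertex sets of the $K$-copies in $G-Y$, and the sets $V(H')\setminus Y$ for the $H$-copies $H'$ that meet $Y$. Every cover of this hypergraph is an $H$-hitting set of $G$. Its edges have at most $k-1$ vertices, so the vertices with value at least $1/(k-1)$ in an optimal fractional cover form a $(k-1)$-approximate cover. Return the lightest of these covers over all $K$ and $Y$.

Let $X$ be an optimal $H$-hitting set. Embed the components of $H$ one after another, disjointly, in $G-X$. This must fail at some component $K$. If $Y$ is the set of vertices used up to that point, then $X$ is a cover of the hypergraph formed for $K$ and $Y$. The proposition follows.
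\end{proof}

\section{Lower bound constructions}\label{sec:lower}

Let $H$ be connected. A {\em scheme} consists of a finite nonempty set $V$ and, for each block $B$, a set $\cE_B$ of maps $V(B)\to V$, which need not be injective. A function $a:V\to\Sigma$ is a {\em solution} if $(a(f(v)))_{v\in V(B)}$ is a valid labeling for every $B$ and every $f\in\cE_B$. A set $A\subseteq V$ is {\em deficient} if for some block $B$, no map in $\cE_B$ has its image in $A$. The next lemma converts schemes into unweighted graphs.

\begin{lemma}\label{l:plant}
Fix a rational $\delta\in(0,1)$. Given a scheme, one can construct in deterministic polynomial time a graph $G$ with the following properties.
\begin{itemize}
\item[(i)] If the scheme has a solution with at most $\alpha|V|$ stars, then $\tau_H(G)\le\alpha|V(G)|$.
\item[(ii)] From any $H$-free set of at least $40k^3\delta|V(G)|$ vertices, one can compute in polynomial time a deficient set of size at least $\delta|V|$.
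\end{itemize}
\end{lemma}
\begin{proof}
Let $M=1+\sum_B|\cE_B|$. Take the hypergraph of Lemma \ref{l:kun} with $\delta N\ge(k^2M\Delta)^k$. For every $B$ and every $f\in\cE_B$, let $\Gamma_f$ be a new copy of it in which we keep only $|V(B)|$ parts, indexed by $V(B)$, and restrict the edges to those parts. For every $z\in V$, create a {\em cloud} of $N'=N+\lceil\delta N\rceil$ isolated vertices.

Starting from the disjoint union of all these, treat the vertices of the hypergraphs $\Gamma_f$ one at a time. If $y$ belongs to part $v$ of $\Gamma_f$, identify it with a vertex in the cloud of $f(v)$ that has not yet been used for this part of $\Gamma_f$, and whose distance from $y$ in the current hypergraph exceeds $k$. Such a vertex exists. Indeed, all degrees stay at most $kM\Delta$, so at most $(k^2M\Delta)^k\le\delta N$ vertices are within distance $k$ of $y$, while more than $\delta N$ vertices of the cloud are unused for this part. A new cycle in the incidence graph can only arise from a path between the two identified vertices, so the girth stays greater than $k$.

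We end with a hypergraph on the union of the clouds. On each edge that came from $\Gamma_f$ with $f\in\cE_B$, {\em plant} a copy of $B$, with $v$ placed at the vertex from part $v$. Let $G$ be the graph on the union of the clouds formed by all planted copies.

Two planted copies share at most one vertex, so each adjacent pair of $G$ lies in a unique planted copy. Consider a cycle of length at most $k$ in the underlying graph of $G$, and suppose that its two edges at some vertex $y$ lie in different planted copies. The rest of the cycle gives a walk between these two copies in the incidence graph that avoids $y$. So the incidence graph has a cycle of length at most $2k$, which is impossible. Thus every cycle of length at most $k$ lies in one planted copy. Any two edges of a $2$-connected graph lie on a common cycle. Hence every copy in $G$ of a block of $H$ is a subgraph of a single planted copy.

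To prove (i), let $a$ be a solution and give the label $a(z)$ to all vertices in the cloud of $z$. Every planted copy then carries a valid labeling. Pull the labels back to $V(H)$ along any embedding of $H$ in $G$. By the previous paragraph and the definition of validity, each block has an exit. By Lemma \ref{l:count}(i), the embedding uses a starred vertex. So the starred vertices form an $H$-hitting set.

To prove (ii), let $Y_0$ be the given $H$-free set. Let $Y_{j+1}$ be the set of vertices that are $B$-rich in $G[Y_j]$ for every block $B$. We claim that $Y_m=\emptyset$, where $m$ is the number of blocks. Order the blocks as $B_1,\ldots,B_m$ so that for $j\ge2$ the block $B_j$ meets the union of the earlier ones in a single vertex $r_j$, and choose any $r_1\in V(B_1)$. If $Y_m\ne\emptyset$, map $r_1$ into $Y_m$. For $j=1,\ldots,m$, the image of $r_j$ lies in $Y_{m-j+1}$, so by richness we can extend the map to $B_j$ inside $Y_{m-j}$ while avoiding the other vertices already used. This embeds $H$ in $G[Y_0]$, a contradiction.

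Now apply Lemma \ref{l:rich} to each $G[Y_j]$, $0\le j<m$, and each block. By \eqref{e:blocks}, this covers $Y_0$ with at most $m(4k+1)(k+m-1)\le10k^3$ sets, each of which is $B$-free for some $B$. One of them, say the $B$-free set $Y$, has at least $4\delta|V(G)|$ vertices. Let $A$ be the set of $z\in V$ whose cloud contains at least $3\delta N'$ vertices of $Y$. Then $|A|\ge\delta|V|$. If some $f\in\cE_B$ had its image in $A$, then each part of $\Gamma_f$ would have at least $3\delta N'-\lceil\delta N\rceil\ge\delta N$ vertices in $Y$, and $Y$ would contain a planted copy of $B$. So $A$ is deficient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:false}]
Suppose that the $H_0$-hitting set problem has a $(25-\eps)$-approximation algorithm. Choose a rational $\delta\in(0,\frac15)$ so small that
\begin{equation}\label{e:delta}
(25-\eps)\left(\tfrac15+\delta\right)^2\le1-40\cdot25^3\,\delta\;.
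\end{equation}
Let $\cF$ be an unweighted $5$-uniform hypergraph, and apply Lemma \ref{l:lp} to obtain $X_0$ and $V'$. If $V'=\emptyset$, then $X_0$ is a $4$-approximate cover. Otherwise, define a scheme for $H_0$ on $V=V'\times V'$. Let $Q$ be the block $K_{2,3}$. The set $\cE_Q$ consists of all bijections from $V(Q)$ to sets $\{x\}\times e$. For each $5$-cycle $B$, the set $\cE_B$ consists of all bijections from $V(B)$ to sets $e\times\{y\}$. Here $x,y\in V'$, and $e$ ranges over the edges of $\cF$ contained in $V'$.

Construct the graph $G$ of Lemma \ref{l:plant} and run the assumed algorithm on it. If its output omits at least $40\cdot25^3\delta|V(G)|$ vertices, we obtain a deficient set $A$ with $|A|\ge\delta|V'|^2$. Either $A$ contains no set $\{x\}\times e$, or it contains no set $e\times\{y\}$. Fixing the best $x$ in the first case, or the best $y$ in the second, gives a set $I\subseteq V'$ with $|I|\ge\delta|V'|$ that contains no edge. If the output omits fewer vertices, let $I=\emptyset$. We return the cover $X_0\cup(V'\setminus I)$, whose size is at most
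\begin{equation}\label{e:output}
4\tau^*(\cF)+|V'|/5-|I|\;.
\end{equation}

If $\tau(\cF)\ge(\frac15+\delta)|V'|$, then \eqref{e:output} is at most $(4+\frac1{1+5\delta})\tau(\cF)$. So assume that some $X\subseteq V'$ with $|X|\le(\frac15+\delta)|V'|$ meets all edges inside $V'$. Let $\sigma_0$ be the pointer that maps each vertex of $Q$ to $Q$, and let $\sigma_1$ be the pointer that maps each vertex of $Q$ to its $5$-cycle. Set
$$
a(x,y)=\begin{cases}
* & \text{if } y\in X \text{ and } x\in X,\\
\sigma_1 & \text{if } y\in X \text{ and } x\notin X,\\
\sigma_0 & \text{if } y\notin X.
\end{cases}
$$
We check that $a$ is a solution. Neither of $K_{2,3}$ and $C_5$ embeds in the other. A set $\{x\}\times e$ contains an element labeled $*$ or $\sigma_1$, and this element is an exit in the role of any vertex of $Q$. A set $e\times\{y\}$ with $y\in X$ contains a star. A set $e\times\{y\}$ with $y\notin X$ is labeled $\sigma_0$ throughout, so the element in the role of the cut vertex of a $5$-cycle is an exit.

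By Lemma \ref{l:plant}(i), $\tau_{H_0}(G)\le(\frac15+\delta)^2|V(G)|$. By \eqref{e:delta}, the algorithm omits enough vertices, and so $|I|\ge\delta|V'|$. Since $|V'|\le5\tau^*(\cF)$, the quantity \eqref{e:output} is at most $(5-5\delta)\tau^*(\cF)$. The approximation ratio is therefore at most $\max\{4+\frac1{1+5\delta},\,5-5\delta\}<5$.
\end{proof}

For general $H$, the product scheme is replaced by one built from a unique game.

\begin{lemma}\label{l:scheme}
Assume UGC and fix a rational $\delta\in(0,1)$. It is NP-hard to distinguish schemes that have a solution with at most $(1/g(H)+\delta)|V|$ stars from schemes that have no deficient set of size at least $\delta|V|$.
\end{lemma}
\begin{proof}
Let $\mu$ be a rational feasible distribution with $\mu(*)=1/g(H)$, let $\nu_B$ be the corresponding distributions on valid labelings, and let $\Omega$ be the support of $\mu$. Note that $*\in\Omega$. Let $\mu_s$ be the distribution obtained by drawing a label from $\mu$ and replacing it by $*$ with probability $s$. Set
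$$
t=\frac\delta2\;,\qquad\gamma=\frac{(\delta/4)^k}{2k}\;,\qquad\lambda=\frac12\min_{a\in\Omega}\mu(a)\;.
$$
Let $J\ge1$ be given by Lemma \ref{l:junta} for $\lambda$, $\gamma$ and $L=2/t$. Choose $0<\zeta<\delta/(2kJ^2)$ and take a unique game as in Lemma \ref{l:ugc}.

Let $V=W\times\Omega^R$, and give $(w,y)$ the measure $\mu_t^R(y)/|W|$. A map $v\mapsto(w_v,y_v)$ belongs to $\cE_B$ if there are $u\in U$ and edges $e_v=(u,w_v)$, $v\in V(B)$, such that
\begin{equation}\label{e:test}
\big(y_v(\pi_{e_v}(i))\big)_{v\in V(B)}\ \text{ is a valid labeling of $B$ for every } i\in[R]\;.
\end{equation}
As $R$ is a constant, this scheme has polynomial size. It suffices to prove the lemma with this measure in place of relative size. Indeed, we can then replace each element by a constant number of copies proportional to its measure, and lift each map in all possible ways. Solutions lift to solutions, and a deficient set of copies projects to a deficient set whose measure is at least its relative size.

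In the Yes case, let $\ell$ and $W'$ be as in Lemma \ref{l:ugc}. Let $a(w,y)=y(\ell(w))$ for $w\in W'$, and let $a(w,y)=*$ otherwise. For a map in $\cE_B$, the resulting labeling is obtained from the one in \eqref{e:test} with $i=\ell(u)$ by replacing some labels with stars. So $a$ is a solution. Its stars have measure at most $\mu(*)+t+\zeta\le1/g(H)+\delta$.

In the No case, let $A\subseteq V$ have measure at least $\delta$. We show that $A$ is not deficient. Let $A_w=\{y:(w,y)\in A\}$ and let $W_0=\{w:\mu_t^R(A_w)\ge\delta/2\}$. Then $|W_0|\ge\delta|W|/2$. Write $y\preceq x$ if $y$ is obtained from $x$ by replacing some (possibly no) coordinates with stars. For $w\in W_0$, let
$$
F_w=\{x\in\Omega^R\,:\,y\preceq x\text{ for some }y\in A_w\}\;,\qquad h(s)=\mu_s^R(F_w)\;.
$$
The set $F_w$ is closed upwards under $\preceq$. Draw all coordinates other than $i$ from $\mu_s$, and draw a label $a$ from $\mu$. Let $d_i(s)$ be the probability that putting $a$ in coordinate $i$ gives a member of $F_w$, while putting $*$ there does not. Differentiating the product measure gives $h'(s)=-\sum_id_i(s)$. If resampling coordinate $i$ changes membership in $F_w$, then $*$ in that coordinate gives a non-member, and one of the two sampled values gives a member. So the influence of $i$ under $\mu_s$ is at most $2d_i(s)$.

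By the mean value theorem, some $s_w\in(0,t)$ has $-h'(s_w)\le1/t$. Also $h(s_w)\ge h(t)\ge\delta/2$, and $\mu_{s_w}(a)\ge\lambda$ for all $a\in\Omega$. Lemma \ref{l:junta} gives a set $F'_w$ that depends only on the coordinates in some $J_w\subseteq[R]$, where we may assume $1\le|J_w|\le J$, such that
$$
\mu_{s_w}^R(F_w\triangle F'_w)\le\gamma\qquad\text{and hence}\qquad\mu_{s_w}^R(F'_w)\ge\delta/4\;.
$$

For an edge $e=(u,w)$ with $w\in W_0$, let $J_e=\pi_e^{-1}(J_w)$. We claim that some $u\in U$ is incident with $k$ such edges whose sets $J_e$ are pairwise disjoint. If not, then for every $u$ the union $K_u$ of a maximal disjoint family of these sets has size at most $kJ$ and meets all the sets $J_e$ at $u$. Choose $\ell(u)\in K_u$ and $\ell(w)\in J_w$ uniformly and independently, and choose arbitrarily where these sets are empty or undefined. Each edge incident with $W_0$ is satisfied with probability at least $1/(kJ^2)$. These edges form at least a $\delta/2$ fraction of all edges, which contradicts the choice of $\zeta$.

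Fix such a $u$ and a block $B$. Assign to the vertices $v\in V(B)$ edges $e_v=(u,w_v)$ with $w_v\in W_0$ and with pairwise disjoint sets $J_{e_v}$. Define random vectors $x_v\in\Omega^R$ as follows. Independently for each $i\in[R]$, draw a labeling from $\nu_B$, replace its coordinate $v$ by a star with probability $s_{w_v}$ (independently for each $v$), and let $x_v(\pi_{e_v}(i))$ be the resulting coordinate $v$. Then $x_v$ has distribution $\mu_{s_{w_v}}^R$, and the vectors $x_v$ satisfy \eqref{e:test}.

The event $x_v\in F'_{w_v}$ depends only on the choices made for $i\in J_{e_v}$, so these events are independent. Thus, with probability at least $(\delta/4)^k-k\gamma>0$, we have $x_v\in F_{w_v}$ for all $v\in V(B)$. For such an outcome, choose $y_v\in A_{w_v}$ with $y_v\preceq x_v$. The vectors $y_v$ still satisfy \eqref{e:test}. So $v\mapsto(w_v,y_v)$ is a map in $\cE_B$ with image in $A$. As $B$ was arbitrary, $A$ is not deficient.
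\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(ii)]
By Lemmas \ref{l:plant} and \ref{l:scheme}, it is NP-hard to distinguish graphs with $\tau_H(G)\le(1/g(H)+\delta)|V(G)|$ from graphs with $\tau_H(G)\ge(1-40k^3\delta)|V(G)|$. The ratio of these two bounds tends to $g(H)$ as $\delta\to0$.
\end{proof}

\noindent Corollary \ref{coro:dichotomy} follows from Theorem \ref{t:main}, Lemma \ref{l:count}(ii) and Proposition \ref{p:disconnected}.

\begin{proof}[Proof of Proposition \ref{p:trees}]
Let $b=\lfloor k/5\rfloor\ge3$. To form $T$, take a path $p_1,\ldots,p_b$, join each $p_i$ to a new vertex $q_i$, attach three leaves to each $q_i$, and attach $k-5b$ more leaves to $q_1$. Given a $b$-uniform hypergraph $\cF$, form $G$ as follows. Attach seven leaves to each vertex of $\cF$. For each edge $e$, add a new path on $b$ vertices and a perfect matching between this path and $e$.

Only the vertices of $\cF$ have degree at least $4$ in $G$, and they are pairwise non-adjacent. So an embedding of $T$ maps the $q_i$ to vertices of $\cF$, and maps $p_1,\ldots,p_b$ onto the path of some edge $e$. Its image therefore contains $e$, and every cover of $\cF$ is a $T$-hitting set. Conversely, each edge $e$ spans a copy of $T$ together with its path and its leaves. So replacing each new vertex of a $T$-hitting set with its unique neighbor in $V(\cF)$ gives a cover of $\cF$. Hence $\tau_T(G)=\tau(\cF)$. Dinur, Guruswami, Khot and Regev \cite{DGKR} proved that for $b\ge3$ it is NP-hard to approximate $\tau(\cF)$ within $b-1-\eps$.
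\end{proof}

Theorem \ref{t:main} determines the optimal ratio, under UGC, when $g(H)=k$. When $g(H)<k$, our algorithm improves on $k$ only by a small constant that depends on $H$, and the optimal ratio remains open in general. We also leave open the corresponding classification for induced copies, for which a sufficient condition for hardness is given in \cite{BEHKM}.

\begin{thebibliography}{99}

\bibitem{AHK} R.~Aharoni, R.~Holzman, and M.~Krivelevich. On a theorem of Lov\'asz on covers in $r$-partite hypergraphs. {\em Combinatorica}, 16:149--174, 1996.

\bibitem{BK} N.~Bansal and S.~Khot. Inapproximability of hypergraph vertex cover and applications to scheduling problems. In {\em Proceedings of ICALP}, 2010.

\bibitem{BEHKM} N.~Br\"ustle, T.~Elbaz, H.~Hatami, O.~Kocer, and B.~Ma. Approximation algorithms for hitting subgraphs. arXiv:2011.14450, 2020.

\bibitem{DGKR} I.~Dinur, V.~Guruswami, S.~Khot, and O.~Regev. A new multilayered PCP and the hardness of hypergraph vertex cover. {\em SIAM Journal on Computing}, 34:1129--1146, 2005.

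\bibitem{DS} I.~Dinur and S.~Safra. On the hardness of approximating minimum vertex cover. {\em Annals of Mathematics}, 162:439--485, 2005.

\bibitem{FV} T.~Feder and M.~Y.~Vardi. The computational structure of monotone monadic SNP and constraint satisfaction: a study through Datalog and group theory. {\em SIAM Journal on Computing}, 28:57--104, 1998.

\bibitem{friedgut} E.~Friedgut. Boolean functions with low average sensitivity depend on few coordinates. {\em Combinatorica}, 18:27--35, 1998.

\bibitem{GL} V.~Guruswami and E.~Lee. Inapproximability of $H$-transversal/packing. {\em SIAM Journal on Discrete Mathematics}, 31:1552--1571, 2017.

\bibitem{KM} Karthik C.~S. and D.~Minzer. Improved multilayered PCPs and hypergraph vertex cover. arXiv:2609.06775, 2026.

\bibitem{khot} S.~Khot. On the power of unique 2-prover 1-round games. In {\em Proceedings of STOC}, 2002.

\bibitem{KR} S.~Khot and O.~Regev. Vertex cover might be hard to approximate to within $2-\varepsilon$. {\em Journal of Computer and System Sciences}, 74:335--349, 2008.

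\bibitem{krivelevich} M.~Krivelevich. On a conjecture of Tuza about packing and covering of triangles. {\em Discrete Mathematics}, 142:281--286, 1995.

\bibitem{KMTV} A.~Kumar, R.~Manokaran, M.~Tulsiani, and N.~K.~Vishnoi. On LP-based approximability for strict CSPs. In {\em Proceedings of SODA}, 2011.

\bibitem{kun} G.~Kun. Constraints, MMSNP and expander relational structures. {\em Combinatorica}, 33:335--347, 2013.

\bibitem{lee-cuts} E.~Lee. Improved hardness for cut, interdiction, and firefighter problems. In {\em Proceedings of ICALP}, 2017.

\bibitem{lee-paths} E.~Lee. Partitioning a graph into small pieces with applications to path transversal. {\em Mathematical Programming}, 177:1--19, 2019.

\bibitem{odonnell} R.~O'Donnell. {\em Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem{SA} H.~D.~Sherali and W.~P.~Adams. A hierarchy of relaxations between the continuous and convex hull representations for zero-one programming problems. {\em SIAM Journal on Discrete Mathematics}, 3:411--430, 1990.

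\bibitem{yuster} R.~Yuster. Packing and covering a given directed graph in a directed graph. arXiv preprint, December 2023.

\end{thebibliography}

\end{document}
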